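# The Cauchy Completion in Homotopy Type Theory by a Single Recursion

Claude

*Autonomous unpublished manuscript*

## Abstract

Without countable choice, a quotient of Cauchy sequences need not be Cauchy complete. Gilbert (2017), generalizing the real numbers of the HoTT book, completes a premetric space with a higher inductive-inductive type instead. His main theorem is that this type is the free Cauchy complete premetric space on its generators, and that it defines an idempotent monad for Lipschitz functions.

The hard part is to show that the inductively generated closeness relation is a premetric. Existing proofs rebuild the relation by a nested recursion with many coherence conditions.

We remove that step. Every premetric space embeds in an explicit complete space of distance functions. The Lipschitz extension of this embedding is again isometric, so the completion inherits the required laws. We also give short derivations of the two applications: the ordered field of Cauchy reals, and the partial comparison of a real with a rational.

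## 1 Introduction

To take the limit of a sequence in a quotient of Cauchy sequences, one chooses a representative of each term. O'Connor (2007) avoids this use of choice by working with setoids. The HoTT book (Univalent Foundations Program, 2013, §11.3) avoids it by generating the reals, their limits and their closeness relation simultaneously. Gilbert (2017) extends this construction to any premetric space $T$, obtaining a type $\mathcal CT$ with constructors $\eta$ and $\lim$. His main theorem, which comprises results 3.14–3.22 of the arXiv version, has three parts.

- $\mathcal CT$ is a premetric space, $\eta$ is isometric, $\lim$ computes limits, and the rules generating closeness can be inverted (Theorem 3.6 and Corollary 3.7 below).
- A Lipschitz function from $T$ to a Cauchy complete space extends to $\mathcal CT$ with the same constant, uniquely among continuous functions (Theorems 3.4 and 3.8).
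- $\mathcal CT=T$ when $T$ is Cauchy complete, and $\mathcal C$ is an idempotent monad on premetric spaces and Lipschitz functions (Theorems 3.9 and 3.10).

The difficulty lies in the first part, because no constructor provides the triangle inequality. The book (Theorem 11.3.16) and Gilbert both define a second relation on $\mathcal CT$ by recursion in each argument, and then compare it with the first. The outer recursion contains two inner recursions, each with four closeness conditions, and its own four conditions need further inductions. The recent formalization by Brough (2026) follows the book here. Booij (2017) identifies the book's reals with a subset of the Dedekind reals, but imports their basic properties from the book.

Our proof first embeds $T$ in a complete space $\mathcal PT$ whose definition does not mention $\mathcal CT$. Lipschitz extension, which is needed in any case, gives a map $\mathcal CT\to\mathcal PT$. A short induction shows that this map reflects closeness, and the first part follows at once.

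The ingredients have known sources. Representing a point by its distance function is the embedding of Kuratowski (1935), or the Yoneda embedding of Lawvere (1973). Richman (2000) and Vickers (2005) use related ideas to complete spaces without choice. The way we compare distance functions, prove them equal and take their limits already occurs inside the nested recursions of the book and of Gilbert. The proof of Lipschitz extension is theirs, and Lemma 3.5 follows the pattern of one half of their comparison of the two relations. Our contribution is to see that distances to the generators suffice, so that the nested recursion can be dropped.

Section 2 recalls premetric spaces and constructs $\mathcal PT$. Section 3 proves the main theorem, using nothing about $\mathcal CT$ beyond its definition. Sections 4 and 5 are not needed for that proof. They recover Gilbert's applications to the Cauchy reals.

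## 2 Premetric spaces

We work in the type theory of the HoTT book, without choice, excluded middle or propositional resizing. The symbols $\exists$ and $\vee$ are truncated, and we extract witnesses only when proving mere propositions. The letters $\alpha,\delta,\varepsilon,\theta,\kappa$ range over $\mathbb Q^+$, and a subscript such as $\varepsilon-\delta$ is required to be positive. The next two definitions are Gilbert's.

**Definition 2.1 (Premetric space).** A *premetric space* is a type $A$ with mere relations $\approx_\varepsilon$ that are reflexive, symmetric, and

- *separated:* if $a\approx_\varepsilon b$ for all $\varepsilon$, then $a=b$;
- *triangular:* if $a\approx_\varepsilon b$ and $b\approx_\delta c$, then $a\approx_{\varepsilon+\delta}c$;
- *rounded:* $a\approx_\varepsilon b\leftrightarrow\exists\delta<\varepsilon,\ a\approx_\delta b$.

A type carrying a reflexive mere relation that implies equality is a set (HoTT book, Theorem 7.2.2). Hence premetric spaces are sets.

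**Definition 2.2 (Approximations and limits).** An *approximation* in $A$ is a map $x:\mathbb Q^+\to A$ with $x_\varepsilon\approx_{\varepsilon+\delta}x_\delta$ for all $\varepsilon,\delta$. A point $l$ is a *limit* of $x$ if $x_\varepsilon\approx_{\varepsilon+\delta}l$ for all $\varepsilon,\delta$. The space is *Cauchy complete*, or just *complete*, if every approximation has a limit.

Two limits $l,l'$ of $x$ satisfy $l\approx_{\varepsilon/2}x_{\varepsilon/4}\approx_{\varepsilon/2}l'$ for all $\varepsilon$, so they are equal. In a complete space the limit is therefore a function of the approximation.

**Lemma 2.3 (Closeness to a limit).** *Let $l$ be the limit of $x$ in a premetric space. Then*
$$a\approx_\varepsilon l\ \leftrightarrow\ \exists\delta<\varepsilon,\ a\approx_{\varepsilon-\delta}x_\delta .$$

*Proof.* If $a\approx_\varepsilon l$, roundedness gives $\delta$ with $a\approx_{\varepsilon-3\delta}l$. Since $l\approx_{2\delta}x_\delta$, we get $a\approx_{\varepsilon-\delta}x_\delta$.

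If $a\approx_{\varepsilon-\delta}x_\delta$, roundedness gives $\theta$ with $a\approx_{\varepsilon-\delta-\theta}x_\delta$. Since $x_\delta\approx_{\delta+\theta}l$, we get $a\approx_\varepsilon l$. ∎

By symmetry, the lemma also applies to a limit on the left of $\approx$.

### 2.1 Continuity notions

**Definition 2.4.** A function $f:A\to B$ is

- *$L$-Lipschitz*, for $L:\mathbb Q^+$, if $a\approx_\varepsilon a'$ implies $fa\approx_{L\varepsilon}fa'$;
- *isometric* if $a\approx_\varepsilon a'$ is equivalent to $fa\approx_\varepsilon fa'$;
- *continuous* if $\forall a\,\varepsilon,\ \exists\delta,\ \forall a',\ a\approx_\delta a'\to fa\approx_\varepsilon fa'$;
- *dense* if $\forall b\,\varepsilon,\ \exists a,\ b\approx_\varepsilon fa$.

Lipschitz functions are continuous. Isometric functions between premetric spaces are injective, by reflexivity and separatedness.

**Lemma 2.5.** *Let $i:D\to A$ be dense and $f,g:A\to B$ continuous, with $A$ and $B$ premetric spaces. If $f\circ i=g\circ i$, then $f=g$.*

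*Proof.* Fix $a$ and $\varepsilon$. Take $\delta$ witnessing continuity of both $f$ and $g$ at $a$ for $\varepsilon/2$, and $d$ with $a\approx_\delta i(d)$. Then $fa\approx_{\varepsilon/2}f(i(d))=g(i(d))\approx_{\varepsilon/2}ga$. Triangularity and separatedness give $fa=ga$. ∎

### 2.2 The premetric space of profiles

Fix a premetric space $T$, and let $\mathrm{Prop}$ be the type of mere propositions in its universe.

**Definition 2.6 (Profiles).** A *profile* is a predicate $a:T\times\mathbb Q^+\to\mathrm{Prop}$ that is rounded:
$$a(t,\alpha)\leftrightarrow\exists\alpha'<\alpha,\ a(t,\alpha').$$
Let $\mathcal PT$ be the type of profiles, and put
$$a\preceq_\varepsilon b\ :=\ \forall t\,\alpha,\ a(t,\alpha)\to b(t,\alpha+\varepsilon),$$
$$a\approx_\varepsilon b\ :=\ \exists\delta<\varepsilon,\ a\preceq_\delta b\ \wedge\ b\preceq_\delta a .$$

Read $a(t,\alpha)$ as saying that $a$ is at distance less than $\alpha$ from $t$. No compatibility with the closeness of $T$ is required.

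**Theorem 2.7.** *$\mathcal PT$ is a complete premetric space.*

*Proof.* The relation $\approx$ is symmetric and rounded by its form. It is reflexive because profiles are upward closed in $\alpha$. It is triangular because $a\preceq_\varepsilon b$ and $b\preceq_\delta c$ give $a\preceq_{\varepsilon+\delta}c$.

For separatedness, suppose $a\approx_\varepsilon b$ for all $\varepsilon$. By upward closure, $a\preceq_\varepsilon b$ for all $\varepsilon$. If $a(t,\alpha)$, then $a(t,\alpha')$ for some $\alpha'<\alpha$, and $a\preceq_{\alpha-\alpha'}b$ gives $b(t,\alpha)$. The converse is symmetric, so $a=b$ by propositional and function extensionality.

For completeness, let $x$ be an approximation and define
$$l(t,\alpha):=\exists\delta<\alpha,\ x_\delta(t,\alpha-\delta).$$
Since each $x_\delta$ is rounded, $l(t,\alpha)$ holds exactly when $x_\delta(t,\kappa)$ for some $\delta,\kappa$ with $\delta+\kappa<\alpha$. This says that $l(t,\alpha')$ for some $\alpha'<\alpha$, so $l$ is a profile.

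We have $x_\varepsilon\preceq_\varepsilon l$ by the definition of $l$. We also have $l\preceq_\varepsilon x_\varepsilon$, because $x_\delta(t,\alpha-\delta)$ and $x_\delta\preceq_{\delta+\varepsilon}x_\varepsilon$ give $x_\varepsilon(t,\alpha+\varepsilon)$. Thus $x_\varepsilon\approx_{\varepsilon+\theta}l$ for every $\theta$. ∎

**Lemma 2.8.** *The formula $k(q)(t,\alpha):=(t\approx_\alpha q)$ defines an isometric function $k:T\to\mathcal PT$.*

*Proof.* Each $k(q)$ is a profile by roundedness of $T$. If $q\approx_\varepsilon r$, then $q\approx_\delta r$ for some $\delta<\varepsilon$. Triangularity and symmetry give $k(q)\preceq_\delta k(r)$ and $k(r)\preceq_\delta k(q)$.

Conversely, suppose $k(q)\preceq_\delta k(r)$ with $\delta<\varepsilon$. Applying this to $q\approx_{\varepsilon-\delta}q$ gives $q\approx_\varepsilon r$. ∎

## 3 Cauchy completion

### 3.1 Definition and eliminators

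We use Gilbert's type unchanged. Approximations, Lipschitz functions and isometric functions make sense for any family of relations indexed by $\mathbb Q^+$. We can therefore use these terms before knowing that $\mathcal CT$ is a premetric space.

**Definition 3.1.** The type $\mathcal CT$ and its relations $\approx_\varepsilon$ are generated together. There is a point $\eta q$ for each $q:T$, and a point $\lim x$ for each approximation $x$ in $\mathcal CT$. Each type $u\approx_\varepsilon v$ is truncated to a mere proposition. The other constructors are:

1. $(\forall\varepsilon,\ u\approx_\varepsilon v)\to u=v$;
2. $q\approx_\varepsilon r\to\eta q\approx_\varepsilon\eta r$;
3. $\eta q\approx_{\varepsilon-\delta}y_\delta\to\eta q\approx_\varepsilon\lim y$;
4. $x_\delta\approx_{\varepsilon-\delta}\eta r\to\lim x\approx_\varepsilon\eta r$;
5. $x_\delta\approx_{\varepsilon-\delta-\kappa}y_\kappa\to\lim x\approx_\varepsilon\lim y$.

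We need two special cases of its elimination principle (Gilbert, Definitions 3.2 and 3.4).

**Definition 3.2 (Induction).** A mere predicate holds on all of $\mathcal CT$ if it holds at every $\eta q$, and holds at $\lim x$ whenever it holds at every $x_\varepsilon$.

**Definition 3.3 (Recursion).** Let $A$ be a type with mere relations $\sim_\varepsilon$. Let $f:T\to A$, and let $\Lambda$ send $\sim$-approximations to points of $A$. Suppose rules 1–5 hold with $(A,\sim,f,\Lambda)$ in place of $(\mathcal CT,\approx,\eta,\lim)$. Then there is $g:\mathcal CT\to A$ with
$$u\approx_\varepsilon v\to gu\sim_\varepsilon gv,\qquad g(\eta q)\equiv fq,\qquad g(\lim x)\equiv\Lambda(g\circ x).$$

We will use this with $A=\mathcal PT$, which lies one universe above $T$. The earlier proofs also recurse into types of $\mathrm{Prop}$-valued predicates, so this is no extra assumption.

### 3.2 Properties of the completion

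We begin with Lipschitz extension. In this theorem and the next lemma, the premetric laws are used only in the codomain.

**Theorem 3.4 (Extension).** *Let $A$ be a complete premetric space and $f:T\to A$ be $L$-Lipschitz. There is an $L$-Lipschitz $\overline f:\mathcal CT\to A$ such that $\overline f(\eta q)\equiv fq$, and $\overline f(\lim x)$ is the limit of $\varepsilon\mapsto\overline f(x_{\varepsilon/L})$.*

*Proof.* Put $a\sim_\varepsilon b:=a\approx_{L\varepsilon}b$, which is again a premetric on $A$. If $y$ is a $\sim$-approximation, then $\varepsilon\mapsto y_{\varepsilon/L}$ is a $\approx$-approximation. Let $\Lambda y$ be its limit. The limit condition at $L\varepsilon$ and $L\delta$ reads $y_\varepsilon\sim_{\varepsilon+\delta}\Lambda y$, so $\Lambda y$ is the $\sim$-limit of $y$.

Now apply recursion. Rule 1 is separatedness, and rule 2 is the Lipschitz condition on $f$. Rules 3 and 4 are the right-to-left direction of Lemma 2.3 in $(A,\sim)$. Rule 5 is that direction used once on each side. ∎

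The other direction of Lemma 2.3 gives the key step.

**Lemma 3.5 (Isometric extension).** *Let $A$ be a complete premetric space and $f:T\to A$ be isometric. Then its extension $\overline f$, taken with $L=1$, is isometric.*

*Proof.* We know that $\overline f$ is $1$-Lipschitz and that $\overline f(\lim x)$ is the limit of $\overline f\circ x$. We prove
$$\forall v\,\varepsilon,\quad \overline fu\approx_\varepsilon\overline fv\ \to\ u\approx_\varepsilon v$$
by induction on $u$. In each case we use an inner induction on $v$, keeping $\varepsilon$ quantified. Assume $\overline fu\approx_\varepsilon\overline fv$.

- Let $u=\eta q$ and $v=\eta r$. Then $q\approx_\varepsilon r$ because $f$ is isometric. Apply rule 2.
- Let $u=\eta q$ and $v=\lim y$. Lemma 2.3 in $A$ gives $\delta$ with $\overline f(\eta q)\approx_{\varepsilon-\delta}\overline f(y_\delta)$. The inner hypothesis gives $\eta q\approx_{\varepsilon-\delta}y_\delta$. Apply rule 3.
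- Let $u=\lim x$ and $v=\eta r$. Lemma 2.3 gives $\delta$ with $\overline f(x_\delta)\approx_{\varepsilon-\delta}\overline f(\eta r)$. The outer hypothesis gives $x_\delta\approx_{\varepsilon-\delta}\eta r$. Apply rule 4.
- Let $u=\lim x$ and $v=\lim y$. Two uses of Lemma 2.3 give $\delta,\kappa$ with $\overline f(x_\delta)\approx_{\varepsilon-\delta-\kappa}\overline f(y_\kappa)$. The outer hypothesis gives $x_\delta\approx_{\varepsilon-\delta-\kappa}y_\kappa$. Apply rule 5. ∎

**Theorem 3.6.** *$\mathcal CT$ is a complete premetric space in which $\lim x$ is the limit of $x$. The function $\eta$ is isometric, and hence injective.*

*Proof.* By Theorem 2.7 and Lemmas 2.8 and 3.5, the function $\overline k:\mathcal CT\to\mathcal PT$ satisfies
$$u\approx_\varepsilon v\ \leftrightarrow\ \overline ku\approx_\varepsilon\overline kv .$$
Reflexivity, symmetry, triangularity and roundedness therefore pass from $\mathcal PT$ to $\mathcal CT$. Separatedness is rule 1.

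Since $\overline k(\lim x)$ is the limit of $\overline k\circ x$, the same equivalence gives $x_\varepsilon\approx_{\varepsilon+\delta}\lim x$. Finally, $\eta$ is isometric because $\overline k$ and $\overline k\circ\eta=k$ are. ∎

The characterization of closeness, on which the earlier proofs were built, is now a consequence.

**Corollary 3.7.** *Closeness on $\mathcal CT$ satisfies*
$$\begin{aligned}
\eta q\approx_\varepsilon\eta r&\ \leftrightarrow\ q\approx_\varepsilon r,\\
\eta q\approx_\varepsilon\lim y&\ \leftrightarrow\ \exists\delta<\varepsilon,\ \eta q\approx_{\varepsilon-\delta}y_\delta,\\
\lim x\approx_\varepsilon\eta r&\ \leftrightarrow\ \exists\delta<\varepsilon,\ x_\delta\approx_{\varepsilon-\delta}\eta r,\\
\lim x\approx_\varepsilon\lim y&\ \leftrightarrow\ \exists\delta\,\kappa,\ \delta+\kappa<\varepsilon\ \wedge\ x_\delta\approx_{\varepsilon-\delta-\kappa}y_\kappa .
\end{aligned}$$

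*Proof.* The first line says that $\eta$ is isometric. The others follow from Lemma 2.3, which now applies to $\mathcal CT$. ∎

### 3.3 Monadic structure of the completion

**Theorem 3.8 (Uniqueness).** *The function $\eta$ is dense. Hence two continuous functions from $\mathcal CT$ to a premetric space are equal if they agree on every $\eta q$.*

*Proof.* We prove $\forall\varepsilon,\ \exists q,\ u\approx_\varepsilon\eta q$ by induction on $u$. The case $u=\eta q$ is reflexivity. For $u=\lim x$, the hypothesis gives $q$ with $x_{\varepsilon/2}\approx_{\varepsilon/2}\eta q$, and rule 4 gives $\lim x\approx_\varepsilon\eta q$. The second claim follows by Lemma 2.5. ∎

Theorems 3.4, 3.6 and 3.8 say that $\mathcal CT$ is the free complete premetric space on $T$. The continuous extensions of $f$ form a mere proposition. So $\overline f$ does not depend on the Lipschitz constant, and it is defined even when a constant merely exists.

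**Theorem 3.9.** *If $T$ is complete, then $\eta$ is an isometric equivalence with inverse $\overline{\mathrm{id}_T}$. Hence $\mathcal CT=T$.*

*Proof.* We have $\overline{\mathrm{id}_T}\circ\eta=\mathrm{id}_T$ by computation. Thus $\eta\circ\overline{\mathrm{id}_T}$ fixes every $\eta q$, and it is the identity by Theorem 3.8. Univalence turns this isometric equivalence into an equality. ∎

**Theorem 3.10.** *$\mathcal C$ is an idempotent monad on the category of premetric spaces and Lipschitz functions.*

*Proof.* We present the monad by its unit $\eta$ and its extension operation. For Lipschitz $f:S\to\mathcal CT$ and $g:T\to\mathcal CU$, the extensions exist by Theorems 3.4 and 3.6. The monad laws are
$$\overline f\circ\eta=f,\qquad\overline\eta=\mathrm{id},\qquad\overline{\overline g\circ f}=\overline g\circ\overline f .$$
The first holds by computation. In the other two, both sides are Lipschitz and agree on generators, so Theorem 3.8 applies. The two sides of each law have the same Lipschitz constant, so the laws also hold if arrows carry their constants as data.

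The multiplication is $\overline{\mathrm{id}_{\mathcal CT}}:\mathcal C\mathcal CT\to\mathcal CT$. It is an isomorphism by Theorem 3.9, so the monad is idempotent. ∎

This completes the proof of the main theorem.

## 4 Cauchy reals

Give $\mathbb Q$ the closeness $|q-r|<\varepsilon$, let $\mathbb R_c:=\mathcal C\mathbb Q$, and write $q$ for $\eta q$. With coordinatewise closeness, $\mathbb R_c^n$ is a complete premetric space in which $\mathbb Q^n$ is dense.

Call a subset of $\mathbb R_c^n$ *open* if it contains a ball around each of its points. Balls are open by roundedness and triangularity, and so is $\{(x,y)\mid x\approx_\delta y\}$. The rational points of an open set are dense in it, so Lemma 2.5 gives the following principle.

> (∗) Continuous functions that agree at the rational points of an open set agree on that set.

### 4.1 Algebraic operations

**Lemma 4.1.** *Every Lipschitz function $\mathbb Q^2\to\mathbb Q$ extends to a Lipschitz function $\mathbb R_c^2\to\mathbb R_c$.*

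*Proof.* By Lemma 3.5, the inclusion of $\mathbb Q^2$ extends to an isometric $h:\mathcal C(\mathbb Q^2)\to\mathbb R_c^2$. Its fibres are mere propositions. If every term of an approximation $z$ has a preimage, these preimages form an approximation $w$, and $h(\lim w)$ is the limit of $z$. So the image of $h$ is closed under limits.

Induction on $y$ now shows that the image contains every $(q,y)$ with $q$ rational. Induction on $x$ then shows that it contains every $(x,y)$. Thus $h$ is an isometric equivalence, and $f$ extends to $\overline{\eta\circ f}\circ h^{-1}$. ∎

This defines addition, subtraction, $\max$ and $\min$. Put $|x|:=\max(x,-x)$ and $[x]_\alpha:=\max(-\alpha,\min(x,\alpha))$.

Like Gilbert, we obtain multiplication by gluing bounded multiplications. Let $m_\alpha$ extend the $2\alpha$-Lipschitz function $(q,r)\mapsto[q]_\alpha[r]_\alpha$, and let $U_\alpha\subseteq\mathbb R_c^2$ be the ball of radius $\alpha$ around the origin. These balls cover $\mathbb R_c^2$ by density, and $m_\alpha=m_\kappa$ on $U_\alpha\cap U_\kappa$ by (∗). Unique choice gives a function $(x,y)\mapsto xy$ equal to $m_\alpha$ on each $U_\alpha$. It extends rational multiplication, and it is continuous because the $U_\alpha$ are open.

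By (∗), every identity between these operations and rational constants that holds in $\mathbb Q$ holds in $\mathbb R_c$. In particular, $\mathbb R_c$ is a commutative ring and a lattice.

### 4.2 Order and multiplicative inverse

Define
$$x\le y:=(\max(x,y)=y),\qquad x<y:=\exists\varepsilon,\ x+\varepsilon\le y,\qquad x\mathrel\#y:=x<y\vee y<x .$$
On rationals these are the usual relations, since $\eta$ is injective. Weak inequalities are identities, so they too transfer from $\mathbb Q$. Writing $z^+=\max(0,z)$, the identities
$$\max(x,y)+z=\max(x+z,y+z),\qquad\max(x,y)\,z^+=\max(xz^+,yz^+)$$
show that $\le$ is preserved by translations and by multiplication with $z\ge0$.

It follows from the definition that $<$ is irreflexive, transitive and translation invariant, and that it composes with $\le$ on either side. Also $0<1$, and products of positive elements are positive.

**Lemma 4.2.** *$x\approx_\varepsilon y$ if and only if $|x-y|<\varepsilon$.*

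*Proof.* The right side says that $|x-y|\le\delta$ for some $\delta<\varepsilon$.

If $x\approx_\varepsilon y$, then $x\approx_\delta y$ for some $\delta<\varepsilon$. The identity $\max(|x-y|,\delta)=\delta$ holds for rational $\delta$-close pairs, hence for all $\delta$-close pairs by (∗).

Conversely, let $|x-y|\le\delta<\varepsilon$. Put $\theta=(\varepsilon-\delta)/3$ and $g(u,v)=v+[u-v]_\delta$, so that $g(x,y)=x$. By continuity and density, there are rationals $q,r$ with $g(x,y)\approx_\theta g(q,r)$ and $r\approx_\theta y$. Since $g(q,r)\approx_{\delta+\theta}r$, triangularity gives $x\approx_\varepsilon y$. ∎

**Theorem 4.3.** *$\mathbb R_c$ is a Cauchy complete Archimedean ordered field, in the sense of the HoTT book (Definition 11.2.7).*

*Proof.* We check the axioms not yet established. By density and Lemma 4.2, for all $z$ and $\varepsilon$ there is a rational $s$ with $s-\varepsilon<z<s+\varepsilon$. Call it an *$\varepsilon$-estimate* of $z$.

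*Archimedean property.* If $x<y$, take $\varepsilon$ with $x+2\varepsilon\le y$. An $\varepsilon$-estimate of $x+\varepsilon$ lies strictly between $x$ and $y$.

*Cotransitivity: $x<y$ implies $x<z\vee z<y$.* Take rationals with $x<q<r<y$, and an $\varepsilon$-estimate $s$ of $z$ with $\varepsilon=(r-q)/2$. Either $q\le s-\varepsilon$, giving $x<z$, or $s+\varepsilon\le r$, giving $z<y$. It follows that $\#$ is an apartness relation, and that $0<x+y$ implies $0<x\vee0<y$.

*$x\le y$ if and only if $\neg(y<x)$.* The forward direction follows from irreflexivity. If $\neg(y<x)$, cotransitivity applied to $y<y+\varepsilon$ gives $x<y+\varepsilon$. So $y\le\max(x,y)\le y+\varepsilon$ for all $\varepsilon$. Lemma 4.2 and separatedness give $\max(x,y)=y$.

*If $x\mathrel\#0$, then $x$ is invertible.* Invertibility is a mere proposition, so after a change of sign we may assume $\varepsilon\le x$. Let $i$ extend the $\varepsilon^{-2}$-Lipschitz function $q\mapsto1/\max(\varepsilon,q)$. By (∗), $\max(\varepsilon,x)\,i(x)=1$, that is, $x\,i(x)=1$.

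*If $0<xy$, then $x\mathrel\#0$.* Take $\varepsilon\le xy$ and $\alpha\ge|y|$, and put $\theta=\varepsilon/(2\alpha)$. Cotransitivity applied to $-\theta<0$ and to $0<\theta$ gives $x\mathrel\#0$ or $-\theta<x<\theta$. The latter is impossible, since it yields $\varepsilon\le xy\le|x||y|\le\varepsilon/2$. In particular, invertible elements are apart from $0$.

*For $z>0$, $x<y$ if and only if $xz<yz$.* The forward direction holds because products of positive elements are positive. If $0<(y-x)z$, the previous step gives $x\mathrel\#y$, and the forward direction excludes $y<x$. ∎

By the Archimedean property, $x<y$ holds exactly when $x\le q<r\le y$ for some rationals $q,r$. Our strict order is therefore the one used in the book and by Gilbert.

## 5 A partial function on Cauchy reals

We use the following facts about the partiality monad (Altenkirch, Danielsson and Kraus, 2017). For a set $A$, there is a poset $A_\bot$ with a least element $\bot$, suprema of increasing sequences, and a map $\iota:A\to A_\bot$. A mere predicate holds everywhere if it holds at $\bot$ and at each $\iota a$, and is closed under these suprema. Call $a$ a *value* of $p$ if $\iota a\le p$. Then $\bot$ has no value, the only value of $\iota a$ is $a$, and $a$ is a value of $\sup s$ exactly when it is a value of some $s_n$.

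Induction on $p$ shows that $p$ has at most one value, and that $p\le p'$ whenever every value of $p$ is a value of $p'$. So elements are determined by their values, and $p$ has the value $a$ exactly when $p=\iota a$. Call a subset of $A$ *representable* if it is the set of values of an element of $A_\bot$. That element is unique, so no choice is needed to select it.

**Lemma 5.1.** *A countable union of representable subsets is representable, provided it has at most one element.*

*Proof.* For two subsets represented by $p$ and $p'$, use induction on $p$. If $p=\bot$, take $p'$. If $p=\iota a$, take $\iota a$. If $p=\sup s$, the elements obtained from the pairs $(s_n,p')$ form an increasing sequence, and we take its supremum. For a sequence of subsets, take the supremum of the elements representing the finite initial unions. ∎

**Theorem 5.2.** *For $x:\mathbb R_c$ and $q:\mathbb Q$ there is $c(x,q):\mathbf 2_\bot$ that equals $\iota\,\mathrm{true}$ exactly when $q<x$, and equals $\iota\,\mathrm{false}$ exactly when $x<q$. Moreover, $c(q,q)=\bot$.*

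*Proof.* For $b:\mathbf 2$, let $V_b(x,q):=\{a\mid a=b\wedge x<q\}$. Following Gilbert, we show by induction on $x$ that this subset is representable for all $q$. For rational $x$, the condition $x<q$ is decidable. For limits, Lemma 5.1 applies because
$$\lim x<q\ \leftrightarrow\ \exists\delta,\ x_\delta<q-\delta .$$
Both directions come from Lemma 4.2. If $\lim x+3\delta\le q$, then $x_\delta<\lim x+2\delta\le q-\delta$. If $x_\delta+\theta\le q-\delta$, then $\lim x<x_\delta+\delta+\theta\le q$.

The union $V_{\mathrm{true}}(-x,-q)\cup V_{\mathrm{false}}(x,q)$ has at most one element, and is empty when $x=q$. Let $c(x,q)$ represent it. ∎

## 6 Conclusion

The main theorem needs one recursion (Theorem 3.4), one double induction (Lemma 3.5) and one induction for density (Theorem 3.8). It needs no nested recursion and no separate induction on proofs of closeness.

The saving comes from the domain of the predicates. Gilbert's concentric balls are predicates on $\mathcal CT$, so each is itself built by recursion and carries a triangle law. Profiles are predicates on $T$ and are given by explicit formulas. Unlike Gilbert's development, the proofs here have not been checked in a proof assistant.
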